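# Generalized symmetries and conservation laws for the generalized Zakharov equations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine all generalized symmetries and all local conservation laws, of any order, of the generalized Zakharov system with two arbitrary nonlinearities in any space dimension. Every generalized symmetry is a Lie point symmetry, even if it is allowed to depend on the acoustic potential. The algebra is the same for all nonlinearities, except that one generator is added when both are logarithmic. For the one-dimensional power-law system with exponents $n$ and $m\neq0$, the five known point symmetries are therefore the only symmetries of any order. That system has five conservation laws if $m\ne1$ and seven if $m=1$. Its potential form conserves an energy and a momentum if and only if $m=1$.

## 1 Introduction

Lie's theory gives an algorithm for the point symmetries of a differential equation, and from them one obtains reductions and invariant solutions [1]. Generalized symmetries may depend on derivatives of any order. Together with higher conservation laws, they are the usual test of integrability [2]. They cannot be exhausted by solving the determining equations one order at a time, so a complete classification needs a bound on the order.

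We study the generalized Zakharov equations of plasma physics [3],

$$
iU_t+\Delta U-\big(V+f(\rho)\big)U=0,\qquad V_{tt}-\Delta V-\Delta g(\rho)=0,\qquad \rho=|U|^2 . \tag{1.1}
$$

Here $x\in\mathbb R^d$ with $d\ge1$, the complex function $U$ is the envelope of the electric field, and the real function $V$ is the density perturbation. The real functions $f,g$ are smooth on an interval of positive $\rho$. We assume that $g'$ does not vanish, so that the field drives the sound wave.

Krishnakumar, Durga Devi and Paliathanasis [4] considered $d=1$, $f=\rho^n$, $g=\rho^m$. They found five point symmetries, reduced some travelling waves to the Ermakov–Pinney equation, and left the conservation laws for future work. Point symmetries, reductions and particular conservation laws of cubic and power-law versions also appear in [5, 6, 7].

The closest complete result is due to Verbovetsky [8], who found all higher symmetries and conservation laws of the classical one-dimensional system, which corresponds to $f=0$, $g=\rho$. Its nonintegrability had been studied earlier by Shulman [9].

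We solve both classification problems for every $f$, $g$ and $d$, with no restriction on the order or on the form of the functions. The generators and densities in our lists are of familiar types. The new result is that the lists are complete. The proof uses the leading-symbol analysis of the symmetry approach [2], the Lenard recursion [10], and a commutator argument in the spirit of characteristic Lie rings [11].

Section 2 reduces the two problems to one linear system. Section 3 solves it, lists the symmetries and describes the travelling waves. Section 4 lists the conservation laws, and Section 5 concludes.

## 2 Lie's Theory

Write $u=U$ and introduce the potential system

$$
iu_t+\Delta u=(V+f)u,\qquad \chi_t=\phi,\qquad \phi_t=V+g,\qquad V=\Delta\chi . \tag{2.1}
$$

Its solutions solve (1.1), and every solution of (1.1) arises locally in this way. We put $W=V_t=\Delta\phi$.

After time derivatives are eliminated, the coordinates are $t,x$ and the jet coordinates $u_J,\bar u_J,\chi_J,\phi_J$, where $J$ is a spatial multi-index. We call $\chi_J,\phi_J$ the *wave coordinates*. Let $\mathcal A$ be the algebra of smooth complex functions of finitely many coordinates. It contains the differential functions of (1.1).

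All statements are local. We work on a product of intervals and discs on which $u\ne0$, and conditions on $f,g$ refer to the values of $\rho$ there. The total derivatives are $D_t$ and $D=(D_1,\dots,D_d)$. We set $\Delta=\sum D_j^2$, $\Box=D_t^2-\Delta$ and

$$
Sq=iD_tq+\Delta q-(V+f)q-uf'(\bar uq+u\bar q).
$$

Consider the following system for $q,s\in\mathcal A$, with $s$ real:

$$
Sq=u\,a(\rho)\,s,\qquad \Box s=\Delta\big(b(\rho)(\bar uq+u\bar q)\big). \tag{2.2}
$$

For $(a,b)=(1,g')$ this is the linearization of (1.1). Its solutions are the characteristics $(\delta U,\delta V)=(q,s)$ of generalized symmetries, which we allow to depend on the potentials.

A real function $\mathcal T$ is a *conserved density* if $D_t\mathcal T$ is a total spatial divergence. It is *trivial* if it is itself such a divergence. We use two standard facts [1, Chapters 4 and 5]:

- A density is trivial if and only if its variational derivatives vanish.
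- The variational derivatives of a conserved density of an evolution system solve the adjoint of the linearized system.

For (2.1), the second fact says that

$$
q=i\,\frac{\delta\mathcal T}{\delta\bar u},\qquad s=\frac{\delta\mathcal T}{\delta\phi} \tag{2.3}
$$

solve (2.2) with $(a,b)=(g',1)$, and that $\delta\mathcal T/\delta\chi=-D_ts$.

Finally, give $u_J,\bar u_J,\chi_J$ the weight $|J|$ and $\phi_J$ the weight $|J|+1$. Thus $V$ has weight 2 and $W$ has weight 3. Let $\mathcal P\subset\mathcal A$ consist of the polynomials in the coordinates of positive weight, with coefficients smooth in $t,x,u,\bar u,\chi$. Let $\mathcal P_l$ be the subspace of weight at most $l$, so that $\mathcal P_l=0$ for $l<0$. The weight-$l$ component of $F$ is written $F_{[l]}$.

## 3 Symmetries of the Generalized Zakharov Equations

**Theorem 1.** *Every generalized symmetry of (1.1), of any order and possibly depending on the potentials, is equivalent to a Lie point symmetry. With $U=Re^{i\theta}$, the symmetry algebra is spanned by*

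$$
\partial_t,\quad \partial_{x_j},\quad x_j\partial_{x_l}-x_l\partial_{x_j},\quad \partial_\theta,\quad t\partial_\theta-\partial_V,\quad t^2\partial_\theta-2t\partial_V ,
$$

*with one exception. If $f=f_0+f_1\ln\rho$ and $g=g_0+g_1\ln\rho$, there is exactly one more generator, $R\partial_R-2f_1\partial_V$.*

The exception never occurs for $g=\rho^m$ with $m\neq0$. Theorem 1 is part (i) of the following statement.

**Proposition 2.** (i) *For $(a,b)=(1,g')$, the solutions of (2.2) are*

$$
q=\tau u_t+\zeta\cdot\nabla u+(\lambda+i\gamma)u,\qquad s=\tau V_t+\zeta\cdot\nabla V-\gamma'-2\lambda\rho f' . \tag{3.1}
$$

*Here $\tau,\lambda$ are real constants, $\zeta(x)$ is a Euclidean Killing field, and $\gamma(t)$ is a real polynomial of degree at most two. Moreover, $\lambda=0$ unless both $\rho f'$ and $\rho g'$ are constant.*

(ii) *Let $(a,b)=(g',1)$. If $g'$ is constant, the pairs $(q,g's)$ are those in (3.1) with $\lambda=0$. Otherwise $q=i\gamma u$ with a real constant $\gamma$, and $s=0$.*

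Substitution shows that these are solutions. When $g'$ is constant, replacing $s$ by $g's$ reduces (ii) to (i). We therefore assume from now on that either $a=1$ or $a$ is nonconstant.

### 3.1 Polynomial dependence on the derivatives

For a field $y\in\{u,\bar u,\chi,\phi\}$, put $F^y=\sum_J(\partial F/\partial y_J)D^J$. The symbol of an operator is obtained by replacing $D$ with $\xi\in\mathbb R^d$.

In this subsection, coefficients of operators are read in $\mathcal A/\mathcal P$. This quotient is a $\mathcal P$-module on which $D_t$ and $D_j$ act. The zero operator has order $-\infty$, and $O(l)$ denotes an operator of order at most $l$. Define

$$
o_1(F)=\max(\operatorname{ord}F^u,\operatorname{ord}F^{\bar u}),\qquad o_2(F)=\max(\operatorname{ord}F^\chi,\operatorname{ord}F^\phi+1).
$$

If $o_1(F)<0$ and $o_2(F)\le0$, all derivatives of $F$ with respect to coordinates of positive weight lie in $\mathcal P$. Hence $F\in\mathcal P$.

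The chain rule gives $(D_jF)^y=D_j\circ F^y$ and

$$
\begin{aligned}
(D_tF)^u&=iF^u\Delta+F^\phi\circ g_u+O(o_1(F)),\\
(D_tF)^{\bar u}&=-iF^{\bar u}\Delta+F^\phi\circ g_{\bar u}+O(o_1(F)),\\
(D_tF)^\chi&=D_t(F^\chi)+F^\phi\Delta+O(o_1(F)+2),\\
(D_tF)^\phi&=D_t(F^\phi)+F^\chi ,
\end{aligned} \tag{3.2}
$$

where $D_t$ acts on the coefficients of an operator. In particular,

$$
o_1(F)+2\le\max\big(o_1(D_tF),\,o_2(F)-1\big). \tag{3.3}
$$

**Lemma 3.** *Let $e\in\mathbb R^d$ be a unit vector. If $e\cdot DF\in\mathcal P$ or $(D_t-e\cdot D)F\in\mathcal P$, then $F\in\mathcal P$.*

*Proof.* In the first case, the leading symbol of each $F^y$ is annihilated by multiplication by $e\cdot\xi$. So every $F^y$ vanishes.

In the second case we may take $F$ real. Put $X=D_t-e\cdot D$, and suppose that $F\notin\mathcal P$. By (3.3), $B=o_2(F)$ is finite and $o_1(F)\le B-3$.

Let $\omega_0$ be the degree-$B$ part of the symbol of $F^\chi$, and $\omega_1$ the degree-$(B-1)$ part of the symbol of $F^\phi$. They are not both zero, and (3.2) gives

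$$
\omega_0=(e\cdot\xi)\omega_1,\qquad |\xi|^2\omega_1=(e\cdot\xi)\omega_0 .
$$

This is impossible for $d\ge2$.

Let $d=1$. After a reflection, $e=1$. With $N=B-1$ we have $N\geq0$, $\partial_{\phi_N}F\notin\mathcal P$ and $o_1(F)\le N-2$. Subscripts now count $x$-derivatives, and

$$
Xu_l=iu_{l+2}-u_{l+1}-iD^l\big((V+f)u\big),\quad X\chi_l=\phi_l-\chi_{l+1},\quad X\phi_l=\chi_{l+2}-\phi_{l+1}+D^lg .
$$

Let $\mathfrak n$ be the set of vector fields $Y$ in the jet coordinates that have coefficients in $\mathcal P$ and satisfy $YF\in\mathcal P$. Infinite sums are allowed. This $\mathcal P$-module is closed under conjugation, under commutators and under $Y\mapsto[Y,X]$. It contains $\partial_{u_l}$ for $l\ge N-1$. It also contains $\partial_z$ for every wave coordinate $z$ of weight $|z|>N+1$.

We construct, for all $l\ge-2$, elements

$$
Y_l=\partial_{u_l}+h_l\,\partial_{\phi_N}+\sum_{|z|\le N}h_{lz}\,\partial_z\in\mathfrak n,\qquad h_l\in\mathcal P_{N-2-l},\quad h_{lz}\in\mathcal P_{|z|-3-l}.
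$$

Here $z$ runs over wave coordinates, and $\partial_{u_l}$ means zero for $l<0$. For $l\ge N-1$, take $Y_l=\partial_{u_l}$.

Let $0\le j\le N$, and suppose that $Y_l$ is known for $l\ge j-1$. The commutator $[Y_j,X]$ is the sum of the following terms:

- The term $i\partial_{u_{j-2}}$.
- Multiples of $\partial_{u_l},\partial_{\bar u_l}$ with $l\ge j-1$. Their coefficients lie in $\mathcal P_{l+2-j}$ and involve no derivative of $u,\bar u$ of order above $l-j$.
- Multiples of wave derivatives $\partial_z$, with coefficients in $\mathcal P_{|z|-1-j}$. The coefficient of $\partial_{\chi_{N+1}}$ is zero.

Remove the terms of the second kind by subtracting multiples of $Y_l$ and $\bar Y_l$, and discard the $\partial_z$ with $|z|>N+1$. The result has the form $iY_{j-2}$, with

$$
ih_{j-2}=\binom Nj D^{N-j}g_u-Xh_j+\big(\text{terms independent of }u_{N-j},\bar u_{N-j}\big).
$$

Put $\mu_l=i\,\partial h_l/\partial\bar u_{N-2-l}$ and $\nu_l=i\,\partial h_l/\partial u_{N-2-l}$, both zero for $l\geq N-1$. Differentiating the last identity gives

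$$
\mu_{j-2}=\binom Nj g_{u\bar u}+\mu_j,\qquad \nu_{j-2}=\binom Nj g_{uu}-\nu_j .
$$

Hence

$$
\mu_{-2}=g_{u\bar u}\sum_l\binom N{2l},\qquad \nu_{-2}=g_{uu}\operatorname{Re}(1+i)^N,\qquad \nu_{-1}=g_{uu}\operatorname{Im}(1+i)^N .
$$

By the weight bounds, the commutators $[\partial_{\bar u_N},Y_{-2}]$, $[\partial_{u_N},Y_{-2}]$ and, for $N\ge1$, $[\partial_{u_{N-1}},Y_{-1}]$ equal $-i\partial_{\phi_N}$ times these three functions. Since $(1+i)^N\neq0$, both $g_{u\bar u}\partial_{\phi_N}$ and $g_{uu}\partial_{\phi_N}$ belong to $\mathfrak n$. But

$$
g_{u\bar u}-(u/\bar u)g_{uu}=g'\ne0 .
$$

Therefore $\partial_{\phi_N}\in\mathfrak n$, a contradiction. ∎

**Lemma 4.** *Every solution $(q,s)$ of (2.2) lies in $\mathcal P$.*

*Proof.* Write $\dot s=D_ts$ and put

$$
A=o_1(q),\quad C=o_2(q),\quad E=\max(o_1(s),o_1(\dot s)-1),\quad B=\max(o_2(s),o_2(\dot s)-1).
$$

We claim that

$$
\begin{aligned}
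A&\le\max(C-2,\,E-1,\,-1), & C&\le\max(A,\,B-2,\,0),\\
E&\le\max(B-3,\,A-1,\,-1), & B&\le\max(E+2,\,C+1).
\end{aligned} \tag{3.4}
$$

*The bound on $A$.* By (3.2), the first equation in (2.2) shows that $[\Delta,q^u]$ and $\Delta q^{\bar u}+q^{\bar u}\Delta$ have order at most $\max(A,C-1,E,0)$. If $\operatorname{ord}q^{\bar u}=A$, the second operator has order $A+2$. If $q^u$ has order $A$ and leading symbol $\omega$, the first operator has the symbol $2\xi\cdot D\omega(\xi)$ in degree $A+1$. This is nonzero by Lemma 3. Either case gives the bound.

*The bound on $C$.* In the same equation, $o_2(\Delta q)=C+2$. All other terms have $o_2\le\max(C+1,A+2,B,2)$.

*The bound on $E$.* Apply (3.3) to $s$ and to $\dot s$, and use the second equation in (2.2). This gives $E+2\le\max(E+1,B-1,A+1,1)$.

*The bound on $B$.* Suppose that $B>\max(E+2,C+1)$. Then (3.2) gives $o_2(s)=B$. Applying (3.2) twice to the second equation in (2.2), we obtain

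$$
[s^\chi,\Delta]+2D_t(s^\phi)\Delta=O(B),\qquad [s^\phi,\Delta]+2D_t(s^\chi)=O(B-1).
$$

Let $\omega_0,\omega_1$ be the symbols of $s^\chi,s^\phi$ in degrees $B$ and $B-1$. For every unit vector $\xi$, these relations give

$$
(D_t\mp\xi\cdot D)\big(\omega_0(\xi)\pm\omega_1(\xi)\big)\in\mathcal P .
$$

By Lemma 3, both symbols vanish modulo $\mathcal P$. This contradicts $o_2(s)=B$ and proves (3.4).

Substituting the bounds on $E$ and $C$ into the bound on $B$ gives $B\le\max(A+1,1)$. Hence $E\le\max(A-1,-1)$ and $C\le\max(A,0)$. The bound on $A$ becomes $A\le\max(A-2,-1)$, so $A<0$ and $C\le0$. Thus $q\in\mathcal P$, and $s=Sq/(ua)\in\mathcal P$. ∎

### 3.2 The leading terms

From now on we work in $\mathcal P$, and orders have their ordinary meaning. Let $\mathcal W\subset\mathcal P$ consist of the functions independent of all $u_J,\bar u_J$.

The derivations $\hat D_j=D_j-\partial_{x_j}$ raise weight by exactly one and treat $t,x$ as parameters. Put $\hat\Delta=\sum\hat D_j^2$ and $H=\hat\Delta-V$. The derivation $D_t$ splits into homogeneous parts:

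| Weight | Part of $D_t$ |
|---|---|
| $2$ | $\Theta:\ u_J\mapsto iD^JHu,\ \ \bar u_J\mapsto-iD^JH\bar u$ |
| $1$ | $T:\ \chi_J\mapsto\phi_J,\ \ \phi_J\mapsto D^JV$ |
| $0$ | $\partial_t$ and the terms containing $f$ |
| $-1$ | $\phi_J\mapsto D^Jg$ |

The part $\Theta$ annihilates $\mathcal W$, and only the last part fails to preserve $\mathcal W$. If $F\notin\mathcal W$, then $\Theta F\notin\mathcal W$, because $\Theta$ raises the order in $u$ or $\bar u$ by two.

An *operator* now means $P=\sum P_J\hat D^J$ with $P_J\in\mathcal W$. The weight of a term is $|J|$ plus the weight of $P_J$.

**Lemma 5.** *If $s\in\mathcal P_l$ and $\Box s\in\mathcal P_{l+1}$, then $s_{[l]},s_{[l-1]},s_{[l-2]}\in\mathcal W$ and $T^2s_{[l]}=\hat\Delta s_{[l]}$.*

*Proof.* Write $s=\sigma+\tilde s$, where $\sigma\in\mathcal W\cap\mathcal P_l$ and either $\tilde s=0$ or its leading component $\tilde s_{[h]}$ is not in $\mathcal W$. The table shows that $\Box\sigma\in\mathcal W+\mathcal P_{l+1}$. The leading component of $\Box\tilde s$ is $\Theta^2\tilde s_{[h]}\notin\mathcal W$, of weight $h+4$. Hence $h\le l-3$. The component of $\Box s$ of weight $l+2$ is then $(T^2-\hat\Delta)s_{[l]}$, and it must vanish. ∎

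**Lemma 6.** *Let $F\in\mathcal P$, let $\sigma\in\mathcal W$, and let $M$ be an operator. Suppose that*

$$
(i\Theta+H)F=Mu+ua\sigma .
$$

*Then $F=Pu$ for an operator $P$ with $[H,P]=M+\sigma$. If $a$ is nonconstant, then $\sigma=0$.*

*Proof.* If $F$ depends on some $\bar u_J$, the left side has order at least two in $\bar u$. The right side has order at most zero in $\bar u$. So $F$ is independent of all $\bar u_J$, and $a'\sigma=0$.

Next consider the symbol $\sum(\partial^2F/\partial u_J\partial u_K)\xi^J\eta^K$. Applying $i\Theta+H$ to $F$ multiplies the leading part of this symbol by

$$
|\xi+\eta|^2-|\xi|^2-|\eta|^2=2\xi\cdot\eta .
$$

The right side is linear in the $u_J$, so the symbol vanishes. Thus $F=Pu+h$ with $h\in\mathcal W$. The equation splits into $[H,P]=M+\sigma$ and $\hat\Delta h=Vh$.

If $h$ depended on a coordinate of positive weight, $\hat\Delta h$ would contain a coordinate absent from $Vh$. Hence $h=h(t,x,\chi)$ and $h_{\chi\chi}|\nabla\chi|^2+(h_\chi-h)V=0$. This forces $h=0$. ∎

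**Lemma 7.** *Let $P$ be a homogeneous operator of weight $k$.*

(a) *If $P\ne0$ and $[H,P]$ has order at most zero, then $P$ has order $k$ and its leading coefficients depend only on $t,x$. If also $k=2j$, then $P=c(t,x)H^j$.*

(b) *Let $k=2j-1$ with $j\ge2$, and suppose that*

$$
[H,P]+\kappa WH^{j-1}=\sigma, \tag{3.5}
$$

*where $\kappa=\kappa(t,x)$, $\sigma\in\mathcal W$ and $T^2\sigma=\hat\Delta\sigma$. Then $\kappa=0$ and $P=0$.*

*Proof.* Let $p=p_k+p_{k-1}+\cdots$ be the symbol of $P$, split by degree in $\xi$. The symbol of $[H,P]$ is

$$
2\xi\cdot\hat Dp+\hat\Delta p+\sum_{|J|\ge1}\frac1{J!}\,\partial_\xi^Jp\;D^JV . \tag{3.6}
$$

In (a), the highest nonzero $p_l$ satisfies $\xi\cdot\hat Dp_l=0$. It is therefore independent of the jet coordinates, and homogeneity gives $l=k$. This proves the first assertion.

**The case $d\ge2$.** Let $k\ge2$, and put $\kappa=0$ in the situation of (a). In both (a) and (b), the terms of degrees $k+1$ and $k$ show that $p_k$ is independent of the jet coordinates and that $p_{k-1}=0$. The terms of degree $k-1$ give

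$$
2\xi\cdot\hat Dp_{k-2}+\partial_\xi p_k\cdot\nabla\Delta\chi+\kappa|\xi|^{k-1}\Delta\phi=0 .
$$

Fix $\xi\neq0$. Linearize in $\phi$ and in $\chi$, and take leading symbols in a new variable $\eta$. The contribution of the first term is divisible by $\xi\cdot\eta$. Taking $\eta\perp\xi$, we obtain $\kappa=0$ and $\partial_\xi p_k\cdot\eta=0$. Hence $p_k=c(t,x)|\xi|^k$.

For odd $k$ this forces $c=0$, and then $P=0$ by the first assertion. For $k=2j$, the first assertion applied to $P-cH^j$ shows that this difference vanishes. The last argument also applies when $d=1$ or $k=0$, where $p_k=c|\xi|^k$ automatically. This proves (a), and it proves (b) for $d\ge2$.

**Part (b) for $d=1$.** Write

$$
P=\sum_{l=0}^{j-1}(\alpha_l\hat D+\beta_l)H^l .
$$

The coefficients $\alpha_l$ and $\beta_l$ have weights $2(j-1-l)$ and $2(j-1-l)+1$. Put $w=\phi_x$, so that $W=w_x$. Since $\hat D^2=H+V$, equation (3.5) becomes $2\hat D\beta_l=-\hat D^2\alpha_l$ together with

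$$
\mathcal R\alpha_l+2\hat D\alpha_{l-1}+\kappa w_x\delta_{l,j-1}=\sigma\delta_{l,0},\qquad \mathcal R=-\tfrac12\hat D^3+2V\hat D+V_x . \tag{3.7}
$$

Here $0\le l\le j$ and $\alpha_{-1}=\alpha_j=0$. The equations with $l=j$ and $l=j-1$ give

$$
\alpha_{j-1}=c(t,x),\qquad \alpha_{j-2}=-\tfrac12(cV+\kappa w).
$$

We also have

$$
\mathcal RV=\hat D\big(-\tfrac12V_{xx}+\tfrac32V^2\big),\qquad \mathcal Rw=\hat D\big(-\tfrac12w_{xx}+Vw\big)+Vw_x .
$$

If $j\ge3$, the equation with $l=j-2$ makes $\kappa Vw_x=\kappa\chi_{xx}\phi_{xx}$ a total derivative. Its variational derivative in $\phi$ is $\kappa\chi_{xxxx}$, so $\kappa=0$.

If $j=2$, then $\sigma=-\frac12\mathcal R(cV+\kappa w)$. Using $TV=w_x$ and $Tw=V_x$, we find

$$
0=(T^2-\hat D^2)\sigma=-3c\,(w_xw_{xx}-V_xV_{xx})-\kappa\,(w_xV_{xx}-V_xw_{xx}).
$$

So $\kappa=0$ in this case too.

Now (3.7) is the Lenard recursion. It is solvable at every step in differential polynomials in $V$ [10], and homogeneity makes the solution unique. The coefficient of $V^h$ in $\alpha_{j-1-h}$ is $c\,e_h$, where

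$$
e_0=1,\qquad e_{h+1}=-\frac{2h+1}{2h+2}\,e_h\neq0 .
$$

Thus $\sigma=\mathcal R\alpha_0$ is a differential polynomial in $V$ containing the term $(2j-1)c\,e_{j-1}V^{j-1}V_x$. For any differential polynomial in $V$,

$$
(T^2-\hat D^2)\sigma=\sum_{h,l}\frac{\partial^2\sigma}{\partial V_h\partial V_l}\,(w_{h+1}w_{l+1}-V_{h+1}V_{l+1}).
$$

The $w_h$ are independent of the $V_l$, so this vanishes only if $\sigma$ is affine in the $V_l$. Since $j\ge2$, we get $c=0$. Then all $\alpha_l$ and $\beta_l$ vanish. ∎

### 3.3 Solution of the determining equations

We now prove Proposition 2. If $q=0$, then $s=0$. Otherwise, by Lemma 4, $q$ has a finite weight $k\ge0$. Equations (2.2) show that $s$ and $\Box s$ lie in $\mathcal P_{k+2}$, so Lemma 5 applies with $l=k+2$.

The leading part of the first equation is $(i\Theta+H)q_{[k]}=ua\,s_{[k+2]}$. By Lemma 6,

$$
q_{[k]}=P_0u,\qquad [H,P_0]=s_{[k+2]},\qquad P_0\neq0 . \tag{3.8}
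$$

If $k=2j-1$, this is equation (3.5) with $P=P_0$, $\kappa=0$ and $\sigma=s_{[2j+1]}$.

If $k=2j\ge2$, Lemma 7(a) gives $P_0=cH^j$, so $s_{[k+2]}=0$. We may then apply Lemma 5 with $l=k+1$. Write

$$
q=\tau(t,x)D_t^ju+\tilde q,\qquad \tau=i^{-j}c\not\equiv0,\qquad \tilde q\in\mathcal P_{k-1}.
$$

Apply $D_t^j$ to the Schrödinger equation and use $D_t^lV\in\mathcal P_{2l}$ for $l\ge2$. This gives

$$
S(\tau D_t^ju)\equiv j\tau W(iH)^{j-1}u+2\nabla\tau\cdot\hat D(iH)^ju\pmod{\mathcal P_k}.
$$

Lemma 6, applied in weight $k+1$, now yields $\tilde q_{[k-1]}=Pu$ and

$$
[H,P]+\kappa WH^{j-1}+2\nabla\tau\cdot\hat D(iH)^j=s_{[k+1]},\qquad \kappa=i^{j-1}j\tau .
$$

Only the third term can have order $k+1$, so $\nabla\tau=0$.

For both parities we have thus reached (3.5), with $(P,\kappa)\neq0$, $\sigma=s_{[2j+1]}$ and $T^2\sigma=\hat\Delta\sigma$. Moreover, $\sigma=0$ if $a$ is nonconstant.

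#### Case I: $k\ge3$

Here $j\ge2$, and Lemma 7(b) gives $(P,\kappa)=0$. This case cannot occur.

#### Case II: $k=1$ or $k=2$

Here $j=1$. Formula (3.6) gives $P=\zeta(t,x)\cdot\hat D$. With $\tau=0$ when $k=1$, we have

$$
q=\tau(t)u_t+\zeta\cdot\nabla u+\psi,\qquad \psi\in\mathcal P_0,\qquad s_{[3]}=\tau W+\zeta\cdot\nabla V\neq0 .
$$

Hence $a=1$ and $b=g'$. Since $s$ is real, so are $\tau$ and $\zeta$.

Put $Z=\tau D_t+\zeta\cdot D$ and $\tilde s=s-ZV\in\mathcal P_2$. Lemma 5 with $l=3$ shows that $\tilde s_{[2]},\tilde s_{[1]}\in\mathcal W$. Subtract $Z$ applied to the Schrödinger equation from the first equation in (2.2). This leaves

$$
S\psi+i\tau'u_t+2\sum_{h,l}\partial_h\zeta_l\,u_{x_hx_l}+(i\zeta_t+\Delta\zeta)\cdot\nabla u=u\tilde s . \tag{3.9}
$$

In weight 2, Lemma 6 gives $\psi=\varepsilon(t,x,\chi)u$ and

$$
[H,\varepsilon]=\tau'H-2\sum_{h,l}\partial_h\zeta_l\,\hat D_h\hat D_l+\tilde s_{[2]} .
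$$

Comparing orders 2, 1 and 0, we obtain

$$
\partial_h\zeta_l+\partial_l\zeta_h=\tau'\delta_{hl},\qquad \varepsilon_\chi=0,\qquad \tilde s_{[2]}=\tau'V . \tag{3.10}
$$

In weight 1, (3.9) reads $u\tilde s_{[1]}=(i\zeta_t+\Delta\zeta+2\nabla\varepsilon)\cdot\nabla u$. Since $\tilde s_{[1]}\in\mathcal W$, both sides vanish. Therefore $s=ZV+\tau'V+\varphi$ with $\varphi\in\mathcal P_0$.

Now subtract $Z$ applied to the wave equation from the second equation in (2.2). We find

$$
[\Box,Z]V+\Box(\tau'V)+\Box\varphi\in\mathcal P_2 .
$$

The middle term lies in $\mathcal P_3$. By (3.10), the component of weight 4 is

$$
\tau'\Delta V+2\zeta_t\cdot\nabla W+\Theta^2\varphi=0 .
$$

Thus $\Theta^2\varphi\in\mathcal W$, which implies $\varphi\in\mathcal W$ and $\Theta\varphi=0$. It follows that $\tau'=0$ and $\zeta_t=0$. By (3.10), $\zeta$ is a Killing field.

The pair $(Zu,ZV)$ is therefore a solution of (2.2). After subtracting it, we are left with $q\in\mathcal P_0$.

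#### Case III: $k=0$

Lemma 5 gives $s\in\mathcal W$. By (3.8) and Lemma 7(a), $q=\varepsilon(t,x)u$. The first equation in (2.2) becomes

$$
as=i\varepsilon_t+\Delta\varepsilon+2\nabla\varepsilon\cdot\frac{\nabla u}{u}-2\rho f'\operatorname{Re}\varepsilon .
$$

The left side is real and independent of $\nabla u$. Hence $\varepsilon=\lambda+i\gamma(t)$ with $\lambda$ constant, and

$$
as=-\gamma'-2\lambda\rho f' .
$$

Since $s\in\mathcal W$, it is a function of $t$ alone. The second equation in (2.2) reads $s''=2\lambda\Delta(\rho b)$. Thus $s''=0$ and $\lambda(\rho b)'=0$.

If $(a,b)=(1,g')$, these conditions say that $\gamma'''=0$ and that $\lambda\rho f'$ and $\lambda\rho g'$ are constant. If $(a,b)=(g',1)$ with $g'$ nonconstant, they give $\lambda=0$ and $g's=-\gamma'$, so $s=\gamma'=0$.

This proves Proposition 2 and Theorem 1. ∎

### 3.4 Travelling wave solutions

Let $d=1$, and exclude the logarithmic case. By Theorem 1, every symmetry with a nonzero time component is proportional to

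$$
\partial_t+c\partial_x+\gamma\partial_\theta-\gamma'\partial_V,\qquad \gamma'''=0 .
$$

With $r=x-ct$, its invariant solutions have the form

$$
U=\Psi(r)\exp\Big(\frac{icr}2+i\!\int\!\gamma\,dt\Big),\qquad V=v(r)-\gamma(t).
$$

For $c^2\ne1$, substitution into (1.1) gives

$$
v=\frac{g(|\Psi|^2)+\frac12\gamma''r^2+c_1r+c_2}{c^2-1},\qquad \Psi''=\Big(v+f(|\Psi|^2)-\frac{c^2}4\Big)\Psi .
$$

The reduction in [4] is the case $\gamma=0$. Modified travelling waves of the cubic system are studied in [7].

Write $\Psi=Re^{i\vartheta}$. Then $R^2\vartheta'=c_3$ is constant, and

$$
R''=\big(v+f-c^2/4\big)R+c_3^2R^{-3}.
$$

This is an Ermakov–Pinney equation exactly when $f+g/(c^2-1)$ is a linear combination of $1$ and $\rho^{-2}$. Besides the case $n=m=-2$ of [4], this includes $c=0$ for every $n=m$. For example, when $n=m$, any constant $K\neq0$ gives the solution

$$
U=Ke^{-x^2/2-it^3/3},\qquad V=t^2+x^2-1-|U|^{2m}.
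$$

## 4 Conservation Laws

**Theorem 8.** *Up to trivial densities, the following lists contain all conserved densities of every order.*

(i) *The conserved densities of (1.1) are*

$$
\gamma\rho+\nu V_t-\nu_tV,
$$

*where the real functions $\gamma(t)$ and $\nu(t,x)$ satisfy $\nu_{tt}=\Delta\nu$ and $g'(\rho)\Delta\nu+\gamma'=0$ identically in $\rho$.*

(ii) *If $g'$ is nonconstant, the conserved densities of (2.1) are the constant multiples of $\rho$. If $g'=g_1$ is constant, they form a space of dimension $4+d(d+1)/2$, spanned by*

$$
\gamma\rho-\frac{\gamma'\phi-\gamma''\chi}{g_1},\qquad
|\nabla u|^2+V\rho+\int\! f\,d\rho+\frac{V^2+|\nabla\phi|^2}{2g_1},\qquad
\zeta\cdot\Big(\operatorname{Im}(\bar u\nabla u)-\frac{V\nabla\phi}{g_1}\Big),
$$

*where $\gamma\in\{1,t,t^2\}$ and $\zeta$ is a Killing field.*

*Proof.* Let $\simeq$ denote equality modulo total divergences. For $\gamma'''=0$, $\nu_{tt}=\Delta\nu$ and a Killing field $\zeta$, integration by parts gives

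$$
\begin{aligned}
D_t(\gamma\rho)&\simeq\gamma'\rho, & D_t(\gamma'\phi-\gamma''\chi)&\simeq\gamma'g,\\
D_t\Big(|\nabla u|^2+V\rho+\int\! f\,d\rho\Big)&\simeq\rho V_t, & \tfrac12D_t(V^2+|\nabla\phi|^2)&\simeq-gV_t,\\
D_t\operatorname{Im}(\bar u\,\zeta\cdot\nabla u)&\simeq-\rho\,\zeta\cdot\nabla V, & D_t(V\zeta\cdot\nabla\phi)&\simeq-g\,\zeta\cdot\nabla V,
\end{aligned}
$$

and $D_t(\nu V_t-\nu_tV)\simeq g\Delta\nu$. Hence all the listed densities are conserved.

(ii) The pair (2.3) determines a conserved density up to a trivial one. The density $\rho$ gives $(q,s)=(iu,0)$. When $g'=g_1$, the three listed types give, for $(q,g_1s)$,

$$
(i\gamma u,-\gamma'),\qquad -(u_t,V_t),\qquad (\zeta\cdot\nabla u,\zeta\cdot\nabla V).
$$

By Proposition 2(ii), these span all possible pairs.

(i) Regard (1.1) as an evolution system for $u,V,W$. For a conserved density $\mathcal T$, put $q=i\,\delta\mathcal T/\delta\bar u$ and $\nu=\delta\mathcal T/\delta W$. The adjoint linearized equations are

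$$
Sq=ug'\Delta\nu,\qquad \Box\nu=\bar uq+u\bar q,\qquad \delta\mathcal T/\delta V=-D_t\nu .
$$

Thus $(q,\Delta\nu)$ solves (2.2) with $(a,b)=(g',1)$. By Proposition 2(ii),

$$
q=\tau u_t+\zeta\cdot\nabla u+i\gamma u,\qquad g'\Delta\nu=\tau W+\zeta\cdot\nabla V-\gamma' .
$$

If $\nu$ depended on any jet coordinate of (1.1), then $\Delta\nu$ would contain a spatial derivative of $u,\bar u,V$ or $W$ of order at least two. The right side contains none. So $\nu=\nu(t,x)$, and consequently $\tau=0$ and $\zeta=0$.

The remaining equations are $\Box\nu=0$ and $g'\Delta\nu=-\gamma'$. The density $\gamma\rho+\nu V_t-\nu_tV$ has the same variational derivatives as $\mathcal T$, so the two differ by a trivial density. ∎

**Corollary 9.** *Let $d=1$, $f=\rho^n$ and $g=\rho^m$, with $n,m$ real and $m\ne0$. The generalized symmetries of (1.1) form a five-dimensional algebra. If $m\ne1$, a basis of its conserved densities is*

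$$
|U|^2,\qquad V_t,\qquad xV_t,\qquad tV_t-V,\qquad x(tV_t-V).
$$

*If $m=1$, there are exactly two more:*

$$
t|U|^2-\tfrac12(t^2+x^2)V_t+tV,\qquad t^2|U|^2-\big(tx^2+\tfrac13t^3\big)V_t+(t^2+x^2)V .
$$

*The potential system has an energy and a momentum density if and only if $m=1$.*

*Proof.* The first statement is Theorem 1, and the last is Theorem 8(ii). In Theorem 8(i), $m\ne1$ forces $\gamma'=0$ and $\nu_{tt}=\nu_{xx}=0$. For $m=1$ the conditions are $\nu_{tt}=\nu_{xx}=-\gamma'$, which also allow $\gamma=t$ and $\gamma=t^2$. ∎

For $d\ge2$, Theorem 8(i) gives infinitely many densities, since one may take $\gamma=0$ and $\nu=h_0(x)+th_1(x)$ with $h_0,h_1$ harmonic. All of these become trivial in the potential system.

## 5 Conclusion

We have classified the generalized symmetries and local conservation laws of the generalized Zakharov equations for arbitrary nonlinearities with $g'\neq0$, in every dimension. No member of the class has a higher symmetry, so none is integrable in the sense of the symmetry approach. In one dimension, no choice of exponents with $m\ne0$ enlarges the five-dimensional algebra of [4].

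The conservation laws asked for in [4] are given by Theorem 8 and Corollary 9. Their number depends on $g$ and not on $f$, and energy and momentum exist exactly when $g$ is affine.

The results cover dependence on the acoustic potentials $\chi$ and $\phi$. Symmetries involving other nonlocal variables, and the degenerate case of constant $g$, are not treated here.
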